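\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem,hyperref}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newcommand{\Cst}{\mathrm C^*}
\newcommand{\Cc}{\mathrm C_{\mathrm c}}
\newcommand{\Cz}{\mathrm C_0}
\newcommand{\Sf}{\mathfrak S}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Gr}{\mathfrak{Gr}}
\newcommand{\Me}{\mathfrak M}
\newcommand{\MeH}{\mathfrak M_{\mathrm{Haus}}}
\newcommand{\Corr}{\mathfrak{Corr}}
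\newcommand{\ip}[2]{\langle #1\,|\,#2\rangle}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{The bicategory of measured groupoid correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Antunes, Ko and Meyer constructed a homomorphism from a bicategory of \'etale groupoid correspondences to the bicategory of $\Cst$-correspondences. We remove the \'etale hypothesis from both the groupoids and the correspondences. Our homomorphism is defined on all locally compact, locally Hausdorff groupoids with Haar system, without countability assumptions. We also give a necessary and sufficient topological condition for the resulting $\Cst$-correspondence to be proper. Renault's equivalence theorem follows for groupoids that need be neither Hausdorff nor second countable.
\end{abstract}
\maketitle

\section{Introduction}

Two groupoid $\Cst$-algebras are often best compared through a space on which both groupoids act. Antunes, Ko and Meyer~\cite{AKM} make this systematic for \'etale groupoids. They organise such spaces into a bicategory~$\Gr$, and their main theorem says that passing to full $\Cst$-algebras is a homomorphism from~$\Gr$ to the bicategory~$\Corr$ of $\Cst$-correspondences. They need neither Hausdorff arrow spaces nor countability. They also decide when the resulting $\Cst$-correspondence is proper, meaning that its left action is by compact operators. The \'etale hypothesis, however, excludes non-discrete groups and their actions, circle extensions of \'etale groupoids, and holonomy groupoids of foliations. Groupoids of the last two kinds are often not Hausdorff.

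Here we extend both theorems to all locally compact, locally Hausdorff groupoids with Haar system. A correspondence $X\colon H\leftarrow G$ still has a free and proper right action, but its anchor map to~$G^0$ carries a family of measures instead of being a local homeomorphism. These correspondences form a bicategory~$\Me$ containing~$\Gr$, and Theorem~\ref{thm:main} extends the homomorphism of~\cite{AKM} to~$\Me$. For Hausdorff groupoids we may drop freeness as well. Theorem~\ref{thm:proper} settles properness. For measures of full support, it says that $\Cst(X)$ is proper if and only if $X/G\to H^0$ is proper and
\begin{equation}\label{eq:intro}
H\times_{H^0}X\to X\times_{G^0}X,\qquad (h,x)\mapsto(hx,x),
\end{equation}
is open. In general, the same conditions are imposed on the union of the supports. The measures play no other role in the criterion.

The closest earlier work beyond the \'etale case is due to Holkar. He introduces correspondences with families of measures~\cite{H1}, composes them~\cite{H2}, and obtains a homomorphism of bicategories for second countable Hausdorff groupoids~\cite{H3}. His composition needs Hausdorff bispaces, which rules out the identity arrow of a non-Hausdorff groupoid. It also needs a paracompact orbit space and the choice of a cochain. We avoid the latter two by using an abstract form of the half-densities of Connes~\cite{Connes}. Tu~\cite{Tu} treats reduced $\Cst$-algebras of non-Hausdorff groupoids, for correspondences whose left action is transitive on the fibres of $X\to G^0$.

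For properness, Muhly and Tomforde~\cite[Theorem~3.11]{MT} give a criterion when the groupoids are spaces. Holkar~\cite{H4} asks the general question and, extending a result of Tu, finds sufficient conditions. He assumes that $X$ is Hausdorff, that $X/G\to H^0$ is proper, that~\eqref{eq:intro} is a local homeomorphism onto its image, and that the measures are suitably related to the Haar system of~$H$. Theorem~\ref{thm:proper} answers his question completely.

The main analytic obstacle is to bound the left action. The usual tool is Renault's disintegration theorem, which is available for second countable groupoids~\cite{Renault,MW}. Buss, Holkar and Meyer~\cite{BHM1} remove countability from it, and from the equivalence theorem, in the Hausdorff case. Their sequel~\cite{BHM2} postpones non-Hausdorff groupoids to later work. We use no disintegration theorem. We borrow from~\cite{BHM1} the idea of factoring a convolution operator through a larger Hilbert module. This gives an estimate on each Hausdorff open subset of~$H$, and we glue these estimates by measure theory.

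Section~\ref{sec:groupoids} collects the facts about integration and proper actions that we need. Section~\ref{sec:corr} defines measured correspondences, and Section~\ref{sec:examples} compares them with earlier notions. We compose them in Section~\ref{sec:composition} and assemble the bicategories in Section~\ref{sec:bicategory}. Section~\ref{sec:Cstar} constructs the homomorphism and deduces the equivalence theorem. Section~\ref{sec:proper} proves the criterion for properness.

\section{Groupoids with Haar systems and their actions}
\label{sec:groupoids}

A \emph{space} is a topological space covered by open subsets that are locally compact and Hausdorff. Compact subsets need not be Hausdorff or closed. Fibre products are taken over Hausdorff spaces, so they are closed in the product and are again spaces. Let $\R_+$ be the multiplicative group of positive reals.

\begin{definition}
A \emph{scale} on a space~$X$ is a locally trivial principal $\R_+$-bundle $\tilde X\to X$. A \emph{function of weight~$d$} on~$X$ is a function~$f$ on~$\tilde X$ with $f(\kappa\cdot x)=\kappa^df(x)$ for $\kappa\in\R_+$. A \emph{gauge} is a continuous, strictly positive function of weight~$1$. A \emph{chart} is an open Hausdorff subset $U\subseteq X$ that admits a gauge~$e$. We put $\Cc^d(U)=\Cc(U)\cdot e^d$, extend these functions by zero, and let $\Sf^d(X)$ be their linear span over all charts.
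\end{definition}

Functions of weights $0$, $1$ and~$2$ play the roles of ordinary functions, half-densities and densities. Supports are subsets of~$X$; for $f\in\Cc^d(U)$, the support is taken in~$U$. In formulas, a point of~$X$ stands for any lift to~$\tilde X$. If $X$ is Hausdorff, then $\Sf^d(X)$ consists of all continuous, compactly supported functions of weight~$d$. For the trivial scale $X\times\R_+$, we identify each $\Sf^d(X)$ with $\Sf(X)=\Sf^0(X)$. A fibre product $X\times_TY$ carries the product scale, whose functions of weight~$d$ are those of weight~$d$ in each variable.

We write $f_n\to f$ in $\Sf^d(X)$ if $|f_n-f|\le\delta_n\chi$ for some $\chi\in\Sf^d(X)$ and numbers $\delta_n\to0$. Density refers to this convergence. Positive linear maps preserve it.

\begin{lemma}\label{lem:test}
\begin{enumerate}
\item If the charts $U_i$ cover~$X$, then $\Sf^d(X)=\sum_i\Cc^d(U_i)$.
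\item Restriction to a closed subspace~$X'$ maps $\Sf^d(X)$ onto $\Sf^d(X')$.
\item Let $F\in\Sf^d(X\times_TY)$. There are nonnegative $f_0\in\Sf^d(X)$, $g_0\in\Sf^d(Y)$ such that, for each $\delta>0$, finitely many $f_i\in\Sf^d(X)$, $g_i\in\Sf^d(Y)$ satisfy $|F-\sum_{i\ge1} f_i\otimes g_i|\le\delta f_0\otimes g_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(1), use a partition of unity on the support of a function in $\Cc^d(U)$. By~(1), the other claims reduce to charts of the form $U\cap X'$ and $U\times_TV$. Then~(2) is the Tietze theorem. For~(3), extend~$F$ to $U\times V$ and apply the Stone--Weierstrass theorem.
\end{proof}

Let $X\to T$ be continuous, where~$T$ and the fibres~$X_t$ are Hausdorff. A \emph{family of measures} along this map consists of positive linear functionals~$\lambda_t$ on $\Sf^2(X_t)$, written $\int_{X_t}f(x)\,dx$, such that $\lambda(f)\colon t\mapsto\lambda_t(f|_{X_t})$ is continuous for all $f\in\Sf^2(X)$. In a chart with a gauge, $\lambda_t$ is an ordinary Radon measure. By Lemma~\ref{lem:test}(3), integration over the first variable maps $\Cc^2(U\times_TV)$ to $\Cc^2(V)$ for charts $U$ and~$V$. Hence it maps $\Sf^2(X\times_TY)$ to $\Sf^2(Y)$. If the scale on~$X$ is trivial, this holds for every weight.

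We shall interchange integrals over products of fibres without further comment. A nonnegative function in $\Cc^d(U)$ is lower semicontinuous on~$X$. So multilinearity always reduces us to nonnegative, lower semicontinuous integrands. For these, Tonelli's theorem holds for arbitrary Radon measures.

A \emph{groupoid} is a topological groupoid~$G$ that is a space, has Hausdorff unit space~$G^0$, and comes with a Haar system. The latter is a left invariant family of measures of full support on the fibres $G^t=r^{-1}(t)$, for the trivial scale. These fibres are Hausdorff and $r,s$ are open (see \cite{MW,Tu}). We give $G_t=s^{-1}(t)$ the image measure under inversion, and put
\[
\rho(f)(t)=\int_{G^t}f,\qquad \sigma(f)(t)=\int_{G_t}f,\qquad
\|f\|_I=\max\{\sup\rho|f|,\sup\sigma|f|\}.
\]
Convolution and $f^*(g)=\overline{f(g^{-1})}$ make $\Sf(G)$ a $^*$-algebra. Its completion in the largest $\Cst$-seminorm below $\|\cdot\|_I$ is $\Cst(G)$. Although $|f|$ need not lie in $\Sf(G)$, the next lemma allows us to prove $I$-norm estimates one chart at a time.

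\begin{lemma}\label{lem:glue}
Let $\mu,\mu'$ be finite positive Radon measures on~$G^0$ and let~$m$ be a linear functional on $\Sf(G)$. Suppose that
\[
|m(f)|\le\mu(\sigma|f|)+\mu'(\rho|f|)
\]
for all $f\in\Cc(W)$, where~$W$ runs through a cover of~$G$ by charts. Then this holds for all $f\in\Sf(G)$.
\end{lemma}

\begin{proof}
Write $f=\sum_{i=1}^nf_i$ with $f_i\in\Cc(W_i)$, where~$W_i$ is open and relatively compact in a chart of the cover. On $\Cc(W_i)$, the functionals $m$ and $\mu\circ\sigma+\mu'\circ\rho$ are given by finite regular Borel measures $m_i$ and~$\tau_i$ with $|m_i|\le\tau_i$. By uniqueness in the Riesz theorem, $m_i$ and~$m_j$ agree on $W_i\cap W_j$. Let $B_j=W_j\setminus\bigcup_{i<j}W_i$. Then
\[
m(f)=\sum_{i,j}\int_{B_j\cap W_i}f_i\,dm_i=\sum_j\int_{B_j}f\,dm_j,
\qquad\text{so}\qquad |m(f)|\le\sum_j\int_{B_j}|f|\,d\tau_j.
\]
The identity $\int b\,d\tau_j=\mu(\sigma b)+\mu'(\rho b)$ holds for $b\in\Cc(W_j)$. It extends to indicator functions of open subsets of~$W_j$, because Radon measures commute with directed suprema of nonnegative continuous functions. The monotone class theorem extends it to bounded Borel functions on~$W_j$. Now take $b=1_{B_j}|f|$ and sum over~$j$.
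\end{proof}

\begin{remark}\label{rem:etale}
For \'etale~$G$ with counting measures, \cite{AKM} uses the largest of all $\Cst$-seminorms. This is known to give the same algebra~\cite{BKM}, and Lemma~\ref{lem:glue} shows it too. Let~$\pi$ be a $^*$-representation and let $\xi,\eta$ be unit vectors with spectral measures $\mu_\xi,\mu_\eta$ on~$G^0$. If~$f$ is supported in a bisection, then $f=(\rho|f|)^{1/2}*a$ with $a^**a=\sigma|f|$. Thus $2|\ip{\eta}{\pi(f)\xi}|\le\mu_\xi(\sigma|f|)+\mu_\eta(\rho|f|)$. The lemma gives $\|\pi(f)\|\le\|f\|_I$ for all $f\in\Sf(G)$.
\end{remark}

Anchor maps of right and left actions are denoted by $s$ and~$r$, respectively. Orbit space projections are denoted by~$q$. They are open because the range and source maps of a groupoid are open. A right action on~$X$ is \emph{proper} if $(x,g)\mapsto(x,xg)$ is a proper map $X\times_{G^0}G\to X\times X$. By \cite[Chapter~I, \S10]{Bourbaki}, this means the following: if $x_n\to x$ and $x_ng_n\to x'$ are convergent nets, then a subnet of~$(g_n)$ converges to some~$g$ with $xg=x'$. An action on a scaled space includes a lift to an action on~$\tilde X$ that commutes with~$\R_+$.

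\begin{definition}
A right $G$-action is \emph{admissible} if it is free and proper, or if it is proper and~$G$ is Hausdorff.
\end{definition}

\begin{lemma}\label{lem:adm}
Let~$X$ be a scaled space with an admissible $G$-action.
\begin{enumerate}
\item The orbit space $X/G$ and the fibres $X_t=s^{-1}(t)$ are locally compact and Hausdorff. If~$G$ is Hausdorff, so is~$X$.
\item If $\varphi\in\Cc^d(U)$ for a chart~$U$ and $f\in\Sf^{d'}(X)$, then $(x,g)\mapsto\varphi(x)f(xg)$ belongs to $\Sf^{d+d'}(U\times_{G^0}G)$.
\item The quotient $\tilde X/G$ is a scale on $X/G$, and $Af(x)=\int_{G^{s(x)}}f(xg)\,dg$ defines a surjection $A\colon\Sf^d(X)\to\Sf^d(X/G)$.
\item For compact $L\subseteq X/G$, there are finitely many charts~$U_i$ and nonnegative $\varphi_i\in\Cc(U_i)$ with $\sum_iA(\varphi_i^2)=1$ on~$L$.
\end{enumerate}
\end{lemma}

\begin{proof}
The orbit relation is closed and~$q$ is open. So $X/G$ is Hausdorff and locally compact. The diagonal of~$X_t$ is closed, being the image of the closed subset $X_t\times\{t\}$ of $X\times_{G^0}G$. If~$G$ is Hausdorff, then~$G^0$ is closed in~$G$, and the same argument applies to~$X$. This proves~(1).

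For~(2), let $f\in\Cc^{d'}(V)$. The open set $\{(x,g):x\in U,\ xg\in V\}$ is Hausdorff: it injects continuously into $U\times V$ if the action is free, and into $U\times G$ in any case. On this set our function is continuous, and properness makes its support compact.

By~(2), $\varphi\cdot Af\in\Cc^d(U)$ for all $\varphi\in\Cc(U)$. So $Af$ is continuous. It is invariant and vanishes outside a compact subset of $X/G$. For $f\ge0$ of weight~$1$ with $f(x)>0$, the function~$Af$ is an invariant gauge over a neighbourhood of~$q(x)$. It trivialises $\tilde X/G$ there. For~(4), choose nonnegative $\psi_i\in\Cc(U_i)$ with $b=\sum A(\psi_i^2)\ge1$ on~$L$, and put $\varphi_i=\psi_i/\max(b,1)^{1/2}$. Finally, any $f\in\Sf^d(X/G)$ supported in~$L$ equals $A(\sum\varphi_i^2f)$.
\end{proof}

\section{Measured correspondences}
\label{sec:corr}

\begin{definition}
A \emph{measured correspondence} $X\colon H\leftarrow G$ is a scaled space with a left $H$-action, an admissible right $G$-action, and a family of measures~$\lambda$ along $s\colon X\to G^0$. The two actions must commute on~$\tilde X$, and
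\begin{align}
\int_{X_{s(g)}}f(x)\,dx&=\int_{X_{r(g)}}f(xg)\,dx,\tag{R}\label{R}\\
\int_{X_t}\int_{H_{r(x)}}F(h,x)\,dh\,dx&=\int_{X_t}\int_{H^{r(x)}}F(h,h^{-1}x)\,dh\,dx\tag{L}\label{L}
\end{align}
must hold for all $g\in G$, $t\in G^0$, $f\in\Sf^2(X)$ and $F\in\Sf^2(H\times_{s,H^0,r}X)$. We call~$X$ \emph{free} if the right action is free.
\end{definition}

We do not assume that the measures have full support. By Lemma~\ref{lem:test}(2), both identities also hold for test functions given only over the relevant fibre of~$X$. For $\zeta\in\Sf(H)$, $f\in\Sf^d(X)$ and $\gamma\in\Sf(G)$, put
\begin{equation}\label{eq:conv}
\zeta*f(x)=\int_{H^{r(x)}}\zeta(h)f(h^{-1}x)\,dh,\qquad
f*\gamma(x)=\int_{G^{s(x)}}f(xg)\gamma(g^{-1})\,dg.
\end{equation}
Both functions lie in $\Sf^d(X)$, because each integrand is an elementary tensor composed with a homeomorphism between fibre products. By Lemma~\ref{lem:test}(3), condition~\eqref{L} is equivalent to its special case
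\begin{equation}\label{eq:Lsimple}
\lambda(\zeta*f)=\lambda(\sigma(\zeta)\cdot f)\qquad\text{for }\zeta\in\Sf(H),\ f\in\Sf^2(X).
\end{equation}
Here and below, functions on~$H^0$ and on $X/G$ act on functions on~$X$ by pulling back and multiplying.

\section{Some examples of measured correspondences}
\label{sec:examples}

\begin{example}\label{ex:id}
The \emph{identity correspondence}~$1_G$ is~$G$ with the translation actions, the trivial scale, and the Haar measures on the fibres~$G_t$. Condition~\eqref{R} is right invariance. Both sides of~\eqref{L} equal $\int_{G_t}\int_{G_t}F(kx^{-1},x)\,dk\,dx$.
\end{example}

\begin{example}\label{ex:etale}
In a correspondence in the sense of~\cite{AKM}, the groupoids are \'etale, the right action is free and proper, and $s\colon X\to G^0$ is a local homeomorphism. The trivial scale and the counting measures make it a free measured correspondence.
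\end{example}

\begin{example}\label{ex:Holkar}
Suppose that~$X$ has a $G$-invariant gauge~$e$. By Lemma~\ref{lem:adm}(3), this is so if $X/G$ is paracompact. Then $f\mapsto\lambda_t(fe^2)$ is a $G$-invariant family of ordinary measures. Condition~\eqref{L} says that they are quasi-invariant under~$H$, with the continuous, $G$-invariant cocycle $\Delta(h,x)=e(x)^2/e(hx)^2$. These are the data of Holkar's topological correspondences, with adjoining function~$\Delta$ (see~\cite{H1}). Conversely, such a cocycle lifts the $H$-action to $X\times\R_+$. For instance, a continuous homomorphism $H\to G$ of locally compact groups makes~$G$ a measured correspondence $H\leftarrow G$, where~$\Delta$ is a ratio of modular functions.
\end{example}

The remaining two examples explain why we use scales, and why we keep freeness for non-Hausdorff groupoids. They anticipate the composition in the next section and are not used in the proofs.

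\begin{example}
Let $X\to T$ be a nontrivial principal $\R_+$-bundle, such as the positive tangent vectors of the long line. Let~$G$ be the group bundle $T\times\R_+$. With Haar measures and the trivial scale, $X$ is a correspondence $T\leftarrow G$. Dilation and Lebesgue measure make $Y=T\times\R$ a correspondence $G\leftarrow T$ as in Example~\ref{ex:Holkar}. Both have gauges that are invariant on the right. A gauge on their composite, restricted to the zero section, would be a continuous function $c>0$ on~$X$ with $c(x\kappa)=\kappa^{\pm1/2}c(x)$. This would trivialise~$X$.
\end{example}

\begin{example}\label{ex:nonfree}
Let $G=\Z/2$ act on $X=\R$ by reflection. With Lebesgue measure, this is a non-free correspondence $\pt\leftarrow G$. Let~$K$ be the \'etale group bundle obtained from $\R\times\Z/2$ by collapsing the fibres over $t\ne0$. Multiplication makes $Y=K$ an \'etale correspondence $G\leftarrow K$. Then $(X\times Y)/G$ is~$\R^2$ with $(x,t)$ and $(-x,t)$ identified for $t\ne0$. For $x\neq0$, the points $(x,0)$ and $(-x,0)$ cannot be separated. So the origin has no Hausdorff neighbourhood. Hence no class of locally Hausdorff bispaces that is closed under the usual composition contains all the correspondences of both \cite{AKM} and~\cite{H3}.
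\end{example}

\section{Composition of measured correspondences}
\label{sec:composition}

We call $X\colon H\leftarrow G$ and $Y\colon G\leftarrow K$ \emph{composable} if both are free, or if $G$ and~$K$ are Hausdorff. Fix such a pair. Let~$G$ act on $P=X\times_{G^0}Y$ and on its scale by $(x,y)g=(xg,g^{-1}y)$. Put $Z=P/G$ and $\tilde Z=\tilde P/G$. The formulas $h[x,y]=[hx,y]$ and $[x,y]k=[x,yk]$ define commuting actions on $Z$ and~$\tilde Z$. They are continuous because a pullback of an open surjection is again one, hence a quotient map.

\begin{lemma}\label{lem:Z}
There is a cover of~$Z$ by open sets~$O$ for which the $G$-action on $q^{-1}(O)$ is admissible. Thus~$Z$ is a space with scale~$\tilde Z$, and averaging gives a surjection $A\colon\Sf^d(P)\to\Sf^d(Z)$. The $K$-action on~$Z$ is admissible.
\end{lemma}

\begin{proof}
Consider nets with
\begin{equation}\label{eq:nets}
(x_n,y_n)\to(x,y),\qquad (x_ng_n,g_n^{-1}y_n)\to(x',y').
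\end{equation}
Passing to a subnet, we get $g_n\to g$ with $xg=x'$. Then $g_n^{-1}y_n$ converges to both $y'$ and $g^{-1}y$. If~$Y$ is Hausdorff, the action on~$P$ is therefore proper. So $O=Z$ works when $G$ and~$K$ are Hausdorff.

Now let~$X$ be free and $(x_0,y_0)\in P$. Choose a chart $V'\ni y_0$, and open neighbourhoods $V\subseteq V'$ of~$y_0$ and $N\subseteq G$ of $r(y_0)$ with $N^{-1}V\subseteq V'$. The map $(x,g)\mapsto(x,xg)$ is an embedding. So there is an open $U\ni x_0$ such that $x,xg\in U$ implies $g\in N$. If the two limits in~\eqref{eq:nets} lie in $U\times_{G^0}V$, then $g\in N$. Hence $g^{-1}y\in V'$, which forces $g^{-1}y=y'$. Thus the orbit relation on $U\times_{G^0}V$ is closed, and $O=q(U\times_{G^0}V)$ is Hausdorff. If the limits in~\eqref{eq:nets} merely lie in $q^{-1}(O)$, it follows that they lie in one orbit. By freeness, the arrow that joins them is~$g$. So the action on $q^{-1}(O)$ is free and proper. The claims about $\tilde Z$ and~$A$ follow from Lemmas \ref{lem:adm} and~\ref{lem:test}(1).

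Let $z_n\to[x,y]$ and $z_nk_n\to[x',y']$ in~$Z$. Since~$q$ is open, after passing to a subnet we may write $z_n=[x_n,y_n]$ and find~$g_n$ with
\[
(x_n,y_n)\to(x,y),\qquad(x_ng_n,g_n^{-1}y_nk_n)\to(x',y').
\]
Properness for~$X$ gives a subnet with $g_n\to g$ and $xg=x'$. Then $g_n^{-1}y_n\to g^{-1}y$. Properness for~$Y$ gives a subnet with $k_n\to k$ and $g^{-1}yk=y'$. So $[x,y]k=[x',y']$, and the $K$-action is proper. It is clearly free if $X$ and~$Y$ are free.
\end{proof}

\begin{proposition}\label{pro:comp}
There is a unique family of measures on~$Z$ such that
\begin{equation}\label{eq:measure}
\int_{Z_t}AF=\int_{Y_t}\int_{X_{r(y)}}F(x,y)\,dx\,dy\qquad\text{for }F\in\Sf^2(P),\ t\in K^0.
\end{equation}
It makes~$Z$ a measured correspondence $X\circ Y\colon H\leftarrow K$.
\end{proposition}

\begin{proof}
We adapt the construction of quotient measures in~\cite{H2}. Fix~$t$ and let $J(F)$ be the right side of~\eqref{eq:measure}. Since~$Y_t$ is Hausdorff, the $G$-action on $P_t=X\times_{G^0}Y_t$ is admissible. Its orbit space is~$Z_t$. For $F\in\Sf^2(P_t)$ and $c\in\Sf^0(P_t)$, Lemma~\ref{lem:adm}(2) shows that
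\[
\Psi(g,y)=\int_{X_{s(g)}}F(x,y)\,c(xg^{-1},gy)\,dx
\]
belongs to $\Sf^2(G\times_{G^0}Y_t)$. Condition~\eqref{R} for~$X$ gives
\[
\Psi(g,g^{-1}y)=\int_{X_{r(g)}}F(xg,g^{-1}y)\,c(x,y)\,dx.
\]
So~\eqref{L} for~$Y$, applied to~$\Psi$, says that $J(F\cdot Ac)=J(AF\cdot c)$. By Lemma~\ref{lem:adm}(4), we may choose $c\ge0$ with $F\cdot Ac=F$. Then $J(F)=J(AF\cdot c)$. Hence $J(F)=0$ if $AF=0$, and $J(F)\ge0$ if $AF\ge0$. As~$A$ is surjective, \eqref{eq:measure} defines a unique positive functional on $\Sf^2(Z_t)$.

The right side of~\eqref{eq:measure} is continuous in~$t$, and \eqref{R} for~$Y$ implies \eqref{R} for~$Z$. For $\zeta\in\Sf(H)$ we have $\zeta*AF=A(\zeta*F)$, with convolution in the variable~$x$. So \eqref{eq:Lsimple} for~$X$, applied to each $F(\cdot,y)$, implies \eqref{eq:Lsimple} for~$Z$.
\end{proof}

For $f_1\in\Sf^d(X)$ and $f_2\in\Sf^d(Y)$, define $f_1*f_2=A(f_1\otimes f_2)$, that is,
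\begin{equation}\label{eq:product}
f_1*f_2[x,y]=\int_{G^{s(x)}}f_1(xg)f_2(g^{-1}y)\,dg.
\end{equation}
By Lemmas \ref{lem:test}(3) and~\ref{lem:Z}, these products span a dense subspace of $\Sf^d(X\circ Y)$.

\section{The bicategory of measured correspondences}
\label{sec:bicategory}

A \emph{$2$-arrow} $X\Rightarrow X'$ is an isomorphism of scaled $H,G$-spaces from~$X$ onto an open invariant subset of~$X'$ such that extension by zero preserves integrals. Two $2$-arrows $X\Rightarrow X'$ and $Y\Rightarrow Y'$ embed $X\times_{G^0}Y$ as an open invariant subset of $X'\times_{G^0}Y'$. By~\eqref{eq:measure}, they induce a $2$-arrow $X\circ Y\Rightarrow X'\circ Y'$. This makes composition a bifunctor.

\begin{lemma}\label{lem:unit}
The maps $[h,x]\mapsto hx$ and $[x,g]\mapsto xg$ are natural invertible $2$-arrows $1_H\circ X\Rightarrow X$ and $X\circ1_G\Rightarrow X$. They turn~\eqref{eq:product} into~\eqref{eq:conv}.
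\end{lemma}

\begin{proof}
On spaces and on scales, they have the continuous inverses $x\mapsto[r(x),x]$ and $x\mapsto[x,s(x)]$. This also gives the last claim. That the first map preserves measures is exactly~\eqref{L}. For the second, \eqref{R} gives
\[
\int_{X_t}AF[x,t]\,dx=\int_{G_t}\int_{X_t}F(xg^{-1},g)\,dx\,dg=\int_{G_t}\int_{X_{r(g)}}F(x,g)\,dx\,dg.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:assoc}
Let $X_1,X_2,X_3$ be consecutive correspondences, all free or all between Hausdorff groupoids. Then $[[x_1,x_2],x_3]\mapsto[x_1,[x_2,x_3]]$ is a natural invertible $2$-arrow. It maps $(f_1*f_2)*f_3$ to $f_1*(f_2*f_3)$.
\end{lemma}

\begin{proof}
The two composites are images of the triple fibre product under open surjections with the same fibres. The same holds for their scales. So the map is an isomorphism of scaled bispaces. Both triple products equal
\[
\iint f_1(x_1g)f_2(g^{-1}x_2k)f_3(k^{-1}x_3)\,dg\,dk.
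\]
In weight~$2$, \eqref{eq:measure} reads $\lambda(f_1*f_2)=\lambda(\lambda(f_1)\cdot f_2)$. Hence both families of measures send the triple product to $\lambda(\lambda(\lambda(f_1)\cdot f_2)\cdot f_3)$. By density, they agree on $f*f_3$ for all $f\in\Sf^2(X_1\circ X_2)$, and then on all test functions.
\end{proof}

\begin{proposition}
Groupoids, free measured correspondences and their $2$-arrows form a bicategory~$\Me$, which contains~$\Gr$. Hausdorff groupoids and all measured correspondences between them form a bicategory~$\MeH$.
\end{proposition}

\begin{proof}
The pentagon commutes because both paths only move brackets. Both paths in the triangle send $[[x,g],y]$ to $[xg,y]=[x,gy]$. The same formulas apply to the scales. For \'etale correspondences, the composite scale is canonically trivial and \eqref{eq:measure} gives the counting measures. The $2$-arrows of~$\Gr$ are the equivariant open embeddings by \cite[Lemma~6.1]{AKM}. So Example~\ref{ex:etale} embeds~$\Gr$ into~$\Me$.
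\end{proof}

We use~$\Corr$ as in \cite[Section~6]{AKM}. An arrow $B\leftarrow B'$ is a Hilbert $B'$-module with a nondegenerate action of~$B$ by adjointable operators. Composition is the interior tensor product. The $2$-arrows are the bimodule maps that preserve inner products.

\section{The homomorphism to \texorpdfstring{$\Cst$}{C*}-correspondences}
\label{sec:Cstar}

Let $X\colon H\leftarrow G$ be a measured correspondence. By Lemmas \ref{lem:unit} and~\ref{lem:assoc}, or directly by the same interchange of integrals, \eqref{eq:conv} makes $\Sf^1(X)$ a bimodule over $\Sf(H)$ and~$\Sf(G)$. For $\xi,\eta\in\Sf^1(X)$, define
\[
\ip\xi\eta(g)=\int_{X_{r(g)}}\overline{\xi(x)}\eta(xg)\,dx.
\]
This lies in $\Sf(G)$ by Lemma~\ref{lem:adm}(2). If $\xi_n\to\xi$ and $\eta_n\to\eta$, then $\ip{\xi_n}{\eta_n}\to\ip\xi\eta$ in $\Sf(G)$, and hence in $\Cst(G)$. Condition~\eqref{R} gives $\ip\xi\eta^*=\ip\eta\xi$. An interchange of integrals gives $\ip\xi{\eta*\gamma}=\ip\xi\eta*\gamma$. Condition~\eqref{L} gives
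\begin{equation}\label{eq:adjoint}
\ip\eta{\zeta*\xi}(g)=\int_{X_{r(g)}}\int_{H_{r(x)}}\zeta(h)\overline{\eta(hx)}\xi(xg)\,dh\,dx=\ip{\zeta^**\eta}\xi(g).
\end{equation}

Suppose for the moment that $\ip\xi\xi\ge0$ in $\Cst(G)$ for all~$\xi$. Then the Hausdorff completion $\Cst(X)$ of $\Sf^1(X)$ is a Hilbert $\Cst(G)$-module. A bounded continuous function~$f$ on $X/G$ acts on it by an adjointable operator~$M_f$, because
\[
\|f\|_\infty^2\ip\xi\xi-\ip{f\xi}{f\xi}=\ip{f'\xi}{f'\xi}\qquad\text{with }f'=(\|f\|_\infty^2-|f|^2)^{1/2}.
\]
For $X=1_G$ we have $\ip\xi\eta=\xi^**\eta$, so positivity is clear and $\Cst(1_G)=\Cst(G)$. In particular, $\Cz(G^0)$ acts on $\Cst(G)$. We now prove positivity in general, by the familiar embedding with cutoff functions (compare~\cite{Tu}).

For a chart $U\subseteq X$, let $L^2(U)$ be the Hilbert $\Cz(G^0)$-module obtained from $\Cc^1(U)$ with the inner product $(u|v)=\lambda(\bar uv)$. Put $E_U=L^2(U)\otimes_{\Cz(G^0)}\Cst(G)$.

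\begin{lemma}\label{lem:positive}
We have $\ip\xi\xi\ge0$ in $\Cst(G)$ for all $\xi\in\Sf^1(X)$. For each real $\varphi\in\Cc(U)$, there is an adjointable operator $T_\varphi\colon\Cst(X)\to E_U$ with
\[
T_\varphi^*T_\varphi=M_{A(\varphi^2)},\qquad T_\varphi^*(u\otimes\gamma)=(\varphi u)*\gamma\quad\text{for }u\in\Cc^1(U),\ \gamma\in\Sf(G).
\]
\end{lemma}

\begin{proof}
Let~$G$ act on the second factor of $U\times_{G^0}G$. This action is free and proper. With the iterated measures, we get a correspondence $\pt\leftarrow G$ with inner product
\[
\ip F{F'}(g)=\int_{G_{r(g)}}\int_{X_{r(k)}}\overline{F(x,k)}F'(x,kg)\,dx\,dk.
\]
On elementary tensors, $\ip{u\otimes\gamma}{v\otimes\gamma'}=\gamma^**((u|v)\cdot\gamma')$. This is the inner product of~$E_U$. By Lemma~\ref{lem:test}(3), the inner product on $\Sf^1(U\times_{G^0}G)$ is therefore positive, and the completion is~$E_U$.

Define $T_\varphi\xi(x,g)=\varphi(x)\xi(xg)$. This is a test function by Lemma~\ref{lem:adm}(2). By~\eqref{R},
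\[
\ip{T_\varphi\xi}{T_\varphi\eta}(g)=\int_{G_{r(g)}}\int_{X_{r(g)}}\varphi(xk^{-1})^2\,\overline{\xi(x)}\eta(xg)\,dx\,dk=\ip\xi{A(\varphi^2)\eta}(g).
\]
Lemma~\ref{lem:adm}(4) gives~$\varphi_i$ with $\sum A(\varphi_i^2)\xi=\xi$. So $\ip\xi\xi=\sum\ip{T_{\varphi_i}\xi}{T_{\varphi_i}\xi}\ge0$. Now the displayed identity shows that~$T_\varphi$ is bounded. Its adjoint is as claimed because $\ip{u\otimes\gamma}{T_\varphi\xi}=\gamma^**\ip{\varphi u}\xi=\ip{(\varphi u)*\gamma}\xi$.
\end{proof}

\begin{lemma}\label{lem:bounded}
If $\zeta\in\Sf(H)$ and $\xi\in\Sf^1(X)$, then $\|\zeta*\xi\|\le\|\zeta\|_I\|\xi\|$.
\end{lemma}

\begin{proof}
Fix $\xi,\eta\in\Sf^1(X)$ of norm at most~$1$ and a state~$\omega$ on $\Cst(G)$. The formula $\mu_\xi(f)=\omega\ip\xi{f\cdot\xi}$ defines a positive Radon measure on~$H^0$ of mass at most~$1$. Define~$\mu_\eta$ in the same way, and put $m(\zeta)=\omega\ip\eta{\zeta*\xi}$.

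Let $W\subseteq H$ be a chart. Since~$W$ is Hausdorff, the $G$-action on the second factor of $W\times_{s,H^0,r}X$ is admissible. The left side of~\eqref{L} defines measures that make this space a correspondence $\pt\leftarrow G$. Its inner product is positive by Lemma~\ref{lem:positive}. Write $\zeta\in\Cc(W)$ as $\bar ba$ with $a,b\in\Cc(W)$ and $|a|^2=|b|^2=|\zeta|$. The functions
\[
F(h,x)=a(h)\xi(x),\qquad F'(h,x)=b(h)\eta(hx)
\]
lie in $\Sf^1(W\times_{s,H^0,r}X)$; for~$F'$, use the homeomorphism $(h,x)\mapsto(h,hx)$ onto $W\times_{r,H^0,r}X$. By the definition, by~\eqref{L} and by~\eqref{eq:adjoint}, respectively,
\[
\ip FF=\ip\xi{\sigma|\zeta|\cdot\xi},\qquad
\ip{F'}{F'}=\ip\eta{\rho|\zeta|\cdot\eta},\qquad
\ip{F'}F=\ip\eta{\zeta*\xi}.
\]
The Cauchy--Schwarz inequality gives $2|m(\zeta)|\le\mu_\xi(\sigma|\zeta|)+\mu_\eta(\rho|\zeta|)$. By Lemma~\ref{lem:glue}, this holds for every $\zeta\in\Sf(H)$. So $|m(\zeta)|\le\|\zeta\|_I$. Take the supremum over $\omega$ and~$\eta$.
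\end{proof}

By Lemma~\ref{lem:bounded} and~\eqref{eq:adjoint}, left convolution extends to a $^*$-representation~$\pi$ of $\Cst(H)$ on $\Cst(X)$. It is nondegenerate because the products $\zeta*\xi$ span a dense subspace of $\Sf^1(1_H\circ X)\cong\Sf^1(X)$. Thus $\Cst(X)$ is a $\Cst$-correspondence $\Cst(H)\leftarrow\Cst(G)$. For a $2$-arrow $\alpha\colon X\Rightarrow X'$, extension by zero preserves both actions and the inner product. It extends to a $2$-arrow $\Cst(\alpha)$, which is functorial in~$\alpha$.

\begin{proposition}\label{pro:mult}
For composable $X\colon H\leftarrow G$ and $Y\colon G\leftarrow K$, the map $\xi\otimes\eta\mapsto\xi*\eta$ extends to an isomorphism of $\Cst$-correspondences
\[
\mu_{X,Y}\colon\Cst(X)\otimes_{\Cst(G)}\Cst(Y)\to\Cst(X\circ Y),
\]
which is natural for $2$-arrows.
\end{proposition}

\begin{proof}
Let $k\in K$ and $t=r(k)$. The function $b(z)=\xi_2*\eta_2(zk)$ is continuous on~$Z_t$. So $\overline{\xi_1*\eta_1}\cdot b$ is the average of $\overline{\xi_1\otimes\eta_1}\cdot(b\circ q)\in\Sf^2(P_t)$. By~\eqref{eq:measure},
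\begin{align*}
\ip{\xi_1*\eta_1}{\xi_2*\eta_2}(k)
&=\int_{Y_t}\int_{X_{r(y)}}\int_{G^{r(y)}}\overline{\xi_1(x)\eta_1(y)}\,\xi_2(xg)\eta_2(g^{-1}yk)\,dg\,dx\,dy\\
&=\int_{Y_t}\overline{\eta_1(y)}\int_{G^{r(y)}}\ip{\xi_1}{\xi_2}(g)\,\eta_2(g^{-1}yk)\,dg\,dy\\
&=\ip{\eta_1}{\ip{\xi_1}{\xi_2}*\eta_2}(k).
\end{align*}
So $\mu_{X,Y}$ is a well defined isometry of Hilbert modules. It is onto because the products~\eqref{eq:product} span a dense subspace. It intertwines the left actions because $\zeta*AF=A(\zeta*F)$. It is natural because~\eqref{eq:product} commutes with extension by zero.
\end{proof}

\begin{theorem}\label{thm:main}
The assignments $G\mapsto\Cst(G)$, $X\mapsto\Cst(X)$ and $\alpha\mapsto\Cst(\alpha)$, with the isomorphisms~$\mu_{X,Y}$, define strictly unital homomorphisms of bicategories
\[
\Me\to\Corr\qquad\text{and}\qquad\MeH\to\Corr.
\]
The first restricts on~$\Gr$ to the homomorphism of Antunes, Ko and Meyer.
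\end{theorem}

\begin{proof}
We have seen that $\Cst(1_G)=\Cst(G)$. Only the coherence diagrams remain, and we may test them on elementary tensors of test functions. The two unit diagrams commute by the last claim of Lemma~\ref{lem:unit}. The associativity diagram commutes by the last claim of Lemma~\ref{lem:assoc}. For counting measures, our formulas are those of \cite[Section~7]{AKM}, and the norms agree by Remark~\ref{rem:etale}.
\end{proof}

An \emph{equivalence} between $H$ and~$G$ is a space~$X$ with commuting free and proper actions whose anchor maps induce homeomorphisms $X/G\cong H^0$ and $H\backslash X\cong G^0$. The next result is known for second countable groupoids~\cite{Renault,MW} and for Hausdorff groupoids~\cite{BHM1}. We need neither assumption.

\begin{corollary}
Equivalent groupoids have Morita equivalent full $\Cst$-algebras. In particular, the Morita equivalence class of $\Cst(G)$ does not depend on the Haar system.
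\end{corollary}

\begin{proof}
Give an equivalence~$X$ the trivial scale and the measures $\lambda_{s(x)}(f)=\int_{H_{r(x)}}f(hx)\,dh$. They are continuous by Lemma~\ref{lem:adm}(3) for the left action, and they satisfy~\eqref{R}. They satisfy~\eqref{L} by Example~\ref{ex:id}, since $X_{s(x)}\cong H_{r(x)}$ as measured left $H$-spaces. Exchanging the sides gives a correspondence $X^*\colon G\leftarrow H$.

The map $(hx,x)\mapsto h$ is an open surjection $X\times_{G^0}X\to H$ whose fibres are the $G$-orbits. It identifies the bispaces $X\circ X^*$ and~$H$. For $t=r(x_0)$, equations \eqref{eq:measure} and~\eqref{R} give
\[
\int_{(X\circ X^*)_t}AF=\int_{G^{s(x_0)}}\int_{X_{s(x_0)}}F(xg,x_0g)\,dx\,dg=\int_{H_t}AF[hx_0,x_0]\,dh.
\]
So $X\circ X^*\cong1_H$, and likewise $X^*\circ X\cong1_G$. By Theorem~\ref{thm:main}, $\Cst(X)$ is invertible up to isomorphism. Such a $\Cst$-correspondence is an imprimitivity bimodule by \cite[Lemma~2.4]{EKQR}. For the last claim, take $X=G$.
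\end{proof}

\section{Proper correspondences}
\label{sec:proper}

Let $X\colon H\leftarrow G$ be any measured correspondence. Its \emph{support} is the subset $S=\bigcup_{t\in G^0}\supp\lambda_t$, which need not be closed. It is $G$-invariant by~\eqref{R}. To see that it is $H$-invariant, let $x\in\supp\lambda_t$ and let $f\in\Sf^2(X_t)$ be nonnegative with $f(hx)>0$. Choose $\zeta\ge0$ with $\zeta(h^{-1})>0$. Then $\zeta*f(x)>0$, and \eqref{eq:Lsimple} gives $\lambda_t(f)>0$. So $hx\in S$.

\begin{definition}
The correspondence~$X$ is \emph{proper} if
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item\label{P1} the map $r_*\colon S/G\to H^0$ induced by~$r$ is proper, and
\item\label{P2} the map $H\times_{H^0}S\to S\times_{G^0}S$, $(h,x)\mapsto(hx,x)$, is open.
\end{enumerate}
\end{definition}

If~$S$ is closed, then it is a measured correspondence, and restriction gives $\Cst(X)\cong\Cst(S)$ by Lemma~\ref{lem:test}(2). In that case we may replace $X$ by~$S$.

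\begin{lemma}\label{lem:local}
Let $S=X$. Then \ref{P2} is equivalent to the following. For each $x_0\in X$ and each neighbourhood $N\subseteq H$ of $r(x_0)$, there is a neighbourhood~$O$ of~$x_0$ such that $x'\in Nx$ whenever $x,x'\in O$ and $s(x)=s(x')$.
\end{lemma}

\begin{proof}
If \ref{P2} holds, then the image of $N\times_{H^0}X$ contains a set $O\times_{G^0}O$, as required. Conversely, let $W\times_{H^0}V$ be a basic neighbourhood of $(h_0,x_0)$. Choose open $N\ni r(h_0)$ and $W_1\ni h_0$ with $NW_1\subseteq W$. Choose an open $O\ni h_0x_0$ as in the statement. The set $V_1=V\cap W_1^{-1}O$ is an open neighbourhood of~$x_0$. If $(x',x)\in O\times_{G^0}V_1$, then $hx\in O$ for some $h\in W_1$. So $x'\in Nhx\subseteq Wx$.
\end{proof}

\begin{proposition}\label{pro:sufficient}
If~$X$ is proper, then so is $\Cst(X)$.
\end{proposition}

\begin{proof}
The proper map in~\ref{P1} factors through the Hausdorff space $X/G$. Hence $S/G$ is closed in $X/G$, and we may assume $S=X$.

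We first localise. It suffices to show that $\pi(\zeta)$ is compact for $\zeta\in\Cc(W)$, where~$W$ is a chart. Apply Lemma~\ref{lem:adm}(4) to the compact set $r_*^{-1}(s(\supp\zeta))$. By Lemma~\ref{lem:positive}, $\pi(\zeta)=\sum\pi(\zeta)T_{\varphi_i}^*T_{\varphi_i}$. So it suffices to treat $\pi(\zeta)T_{\varphi'}^*T_\varphi$ for real $\varphi,\varphi'\in\Cc(V)$ and a chart $V\subseteq X$. As~$U$ runs through the charts of~$X$, the open sets
\[
\{(h,x)\in W\times V: s(h)\ne r(x)\text{ or }hx\in U\}
\]
cover $W\times V$. We may thus decompose $\zeta$ and~$\varphi'$ by partitions of unity and assume that the compact set $D=\supp\zeta\cdot\supp\varphi'$ lies in one chart~$U$. Let~$e$ be a gauge on~$U$.

For $v\in\Cc^1(V)$ and $u\in\Cc^1(U)$, put
\[
Qv=\zeta*(\varphi'v),\qquad Q^*u=\varphi'\cdot(\zeta^**u).
\]
Since $D\subseteq U$, the integrands here are continuous with compact support on $W\times_{r,H^0,r}U$ and $W\times_{s,H^0,r}V$, respectively. So $Qv\in\Cc^1(U)$, with support in~$D$, and $Q^*u\in\Cc^1(V)$. Each fibre~$X_t$ is a correspondence $H\leftarrow\pt$. Lemma~\ref{lem:bounded} and~\eqref{eq:adjoint}, applied to these fibres, show that $Q$ and~$Q^*$ extend to mutually adjoint operators between $L^2(V)$ and~$L^2(U)$. Choose a real $\psi\in\Cc(U)$ that equals~$1$ on~$D$. Lemma~\ref{lem:positive} gives
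\[
\pi(\zeta)T_{\varphi'}^*T_\varphi=T_\psi^*(Q\otimes1)T_\varphi,\qquad
T_\psi^*\bigl(|u\rangle\langle v|\otimes1\bigr)T_\varphi=|\psi u\rangle\langle\varphi v|.
\]
It therefore suffices to prove that~$Q$ is compact. The norm of $L^2(U)$ is a supremum of ordinary $L^2$-norms, so we may now use pointwise estimates.

Choose a nonnegative $\chi\in\Cc(W)$ that equals~$1$ on an open set $W_0\supseteq\supp\zeta$, and let $\varepsilon>0$. We claim that each $x_0\in U$ has an open neighbourhood $O\subseteq U$ such that
\begin{equation}\label{eq:osc}
\Bigl|\frac{Qv}e(x')-\frac{Qv}e(x)\Bigr|\le\varepsilon\,\frac{\chi*|\varphi'v|}e(x)
\end{equation}
for all~$v$ and all $x,x'\in O$ with $s(x)=s(x')$. Let $\delta>0$. By compactness, there is a neighbourhood $N=N^{-1}$ of $r(x_0)$ such that $kh\in W_0$ and $|\zeta(kh)-\zeta(h)|<\delta$ for all composable $k\in N$ and $h\in\supp\zeta$. Applying this also to $k^{-1}$ and~$kh$, we get $|\zeta(kh)-\zeta(h)|\le\delta\chi(h)$ for all composable $k\in N$ and $h\in H$. Left invariance of the Haar system now gives
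\[
|Qv(kx)-Qv(x)|\le\int_{H^{r(x)}}|\zeta(kh)-\zeta(h)|\,|\varphi'v|(h^{-1}x)\,dh\le\delta\,\chi*|\varphi'v|(x).
\]
Also $|Qv|\le\|\zeta\|_\infty\,\chi*|\varphi'v|$. Shrink~$N$ and choose~$O$ so that $kx\in U$ and $|e(x)/e(kx)-1|\le\delta$ for composable $k\in N$ and $x\in O$. By Lemma~\ref{lem:local}, we may shrink~$O$ so that every~$x'$ in~\eqref{eq:osc} has the form~$kx$ with $k\in N$. Then \eqref{eq:osc} holds once $\delta(1+\delta+\|\zeta\|_\infty)\le\varepsilon$.

Cover~$D$ by finitely many such sets~$O_j$. Choose nonnegative $p_j\in\Cc(O_j)$ with $\sum p_j\le1$, and with equality on~$D$. Since the measures have full support, there are nonnegative $e_j\in\Cc^1(O_j)$ with $\lambda(e_je)=1$ on $s(\supp p_j)$: start with a function that is positive on $\supp p_j$, and rescale it by a function on~$G^0$. Let $\Theta=\sum_j|p_je\rangle\langle e_j|$, a finite-rank operator on $L^2(U)$. Then
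\[
(\Theta Qv-Qv)(x)=\sum_jp_j(x)e(x)\int_{X_{s(x)}}(e_je)(x')\Bigl(\frac{Qv}e(x')-\frac{Qv}e(x)\Bigr)dx'.
\]
By~\eqref{eq:osc}, $|\Theta Qv-Qv|\le\varepsilon\,\chi*|\varphi'v|$. Lemma~\ref{lem:bounded} for the fibres gives $\|\Theta Q-Q\|\le\varepsilon\|\chi\|_I\|\varphi'\|_\infty$. So~$Q$ is compact.
\end{proof}

For the converse we use the Hilbert spaces $L^2(X_t)=\Cst(X_t)$, with inner product $(\cdot|\cdot)_t$ and norm $\|\cdot\|_t$. View~$G_t$ as a correspondence $G\leftarrow\pt$. The proof of Lemma~\ref{lem:unit} gives $X\circ G_t\cong X_t$. By Proposition~\ref{pro:mult},
\[
\Cst(X)\otimes_{\Cst(G)}L^2(G_t)\cong L^2(X_t).
\]
So an adjointable operator~$T$ on $\Cst(X)$ induces an operator $T^{(t)}$ on $L^2(X_t)$ of norm at most~$\|T\|$. For $T=\pi(\zeta)$ this is convolution with~$\zeta$, and for $T=M_f$ it is multiplication by~$f$.

\begin{lemma}\label{lem:compact}
Let~$T$ be a compact operator on $\Cst(X)$ and let~$L$ be a compact subset of a chart~$U$. There are $u_1,\dots,u_l\in\Cc^1(U)$ such that
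\[
\|T^{(t)}v\|_t\le\tfrac12\|v\|_t+\sum_{i=1}^l|(u_i|v)_t|
\]
for all $t\in G^0$ and all $v\in\Sf^1(X_t)$ that vanish outside~$L$.
\end{lemma}

\begin{proof}
It suffices to prove this for $T=|\xi\rangle\langle\eta|$ with $\xi,\eta\in\Sf^1(X)$, with an arbitrarily small constant in place of~$\frac12$. We have $T^{(t)}=R_\xi R_\eta^*$, where $R_\xi\colon L^2(G_t)\to L^2(X_t)$ is given by $\gamma\mapsto\xi*\gamma$ and has norm at most~$\|\xi\|$. Choose a real $\varphi\in\Cc(U)$ that equals~$1$ on~$L$. For $g\in G^t$,
\[
(R_\eta^*v)(g^{-1})=\int_{X_t}\overline{\varphi(x)\eta(xg)}\,v(x)\,dx.
\]
By Lemmas \ref{lem:adm}(2) and~\ref{lem:test}(3), we may approximate $\varphi(x)\eta(xg)$ by a finite sum $\sum_{i\ge1} u_i(x)\gamma_i(g)$ with error at most $\delta u_0(x)\gamma_0(g)$. Here $u_i\in\Cc^1(U)$, $\gamma_i\in\Sf(G)$, and $u_0,\gamma_0$ do not depend on~$\delta$. Hence
\[
\|R_\eta^*v\|\le\delta\|u_0\|_t\|\gamma_0\|_{L^2(G^t)}\|v\|_t+\sum_{i\ge1}\|\gamma_i\|_{L^2(G^t)}|(u_i|v)_t|.
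\]
The norms of $u_0$ and of each~$\gamma_i$ are bounded uniformly in~$t$. Take~$\delta$ small and rescale the~$u_i$.
\end{proof}

\begin{theorem}\label{thm:proper}
Let $X\colon H\leftarrow G$ be a measured correspondence. Then $\Cst(H)$ acts on $\Cst(X)$ by compact operators if and only if \ref{P1} and~\ref{P2} hold.
\end{theorem}

\begin{proof}
One direction is Proposition~\ref{pro:sufficient}. Assume that $\pi(\Cst(H))$ consists of compact operators. We first construct many vectors that one fixed convolution operator does not shorten.

Let $o\in H^0$ and let $W=W^{-1}$ be a chart of~$H$ around~$o$. Choose a nonnegative $\phi\in\Cc(W)$ with $\phi(o)>0$ and with $\sigma(\phi)>1$ on an open neighbourhood $B\subseteq H^0$ of~$o$. Put $C=\supp\phi$. Choose a nonnegative $\zeta\in\Sf(H)$ that vanishes outside a compact set $D\subseteq W^2$ and is at least $\|\phi\|_\infty$ on~$CC^{-1}$. If $s(k)\in B$, then
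\[
\zeta*\phi(k)=\int_{H_{s(k)}}\zeta(kh^{-1})\phi(h)\,dh\ge\phi(k).
\]
So if $w\in\Sf^1(X_t)$ is nonnegative and vanishes outside $r^{-1}(B)$, then
\begin{equation}\label{eq:super}
v=\phi*w\qquad\text{satisfies}\qquad\zeta*v\ge v\ge0.
\end{equation}

Given $x_0\in X$, we use this with $o=r(x_0)$ as follows. Fix a chart $U\ni x_0$ with gauge~$e$. Take~$W$ so small that $WV\subseteq U$ for some compact neighbourhood $V\subseteq U$ of~$x_0$. Then shrink~$V$ so that $r(V)\subseteq B$. A \emph{Dirac net} at~$x_0$ is a net of nonnegative $w_n\in\Sf^1(X_{t_n})$ with $\int w_ne=1$, whose supports lie in~$V$ and eventually in every neighbourhood of~$x_0$. For such a net, $t_n\to s(x_0)$, and $v_n=\phi*w_n$ vanishes outside the compact set $CV\subseteq U$. For $u\in\Cc^1(U)$, the function $\phi^**u(x)=\int_{H_{r(x)}}\phi(h)u(hx)\,dh$ is continuous on the interior of~$V$, since $WV\subseteq U$. So~\eqref{eq:adjoint} gives
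\begin{equation}\label{eq:limit}
(u|v_n)_{t_n}=(\phi^**u|w_n)_{t_n}\to\overline{\phi^**u(x_0)}/e(x_0).
\end{equation}
The limit is positive if $u\ge0$ and $u(x_0)>0$. Since $\|u\|_t$ is bounded in~$t$,
\begin{equation}\label{eq:liminf}
\liminf\|v_n\|_{t_n}>0.
\end{equation}
Let $u_1,\dots,u_l$ be given by Lemma~\ref{lem:compact} for $T=\pi(\zeta)$ and $L=CV$.

\emph{The support is closed.} Suppose that $x_0\in\overline S\setminus S$. As $x_0\in\overline S$, there is a Dirac net at~$x_0$. As~$S$ is invariant, the compact set $Cx_0\subseteq U$ misses the closed set $\supp\lambda_{s(x_0)}$. Choose a real $\chi\in\Cc(U)$ that equals~$1$ near~$Cx_0$ and vanishes on $\supp\lambda_{s(x_0)}$. Eventually $v_n=\chi v_n$. Then \eqref{eq:super} and Lemma~\ref{lem:compact} give
\[
\|v_n\|_{t_n}\le\|\zeta*v_n\|_{t_n}\le\Bigl(\tfrac12+\sum_i\|\chi u_i\|_{t_n}\Bigr)\|v_n\|_{t_n}.
\]
But $\|\chi u_i\|_{t_n}\to\|\chi u_i\|_{s(x_0)}=0$, which contradicts~\eqref{eq:liminf}. So we may assume $S=X$ from now on.

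\emph{Condition \ref{P2} holds.} Otherwise, Lemma~\ref{lem:local} gives a point~$x_0$, a neighbourhood~$N$ of $r(x_0)$, and, in each open neighbourhood~$n$ of~$x_0$, points $x_n,x_n'$ in a common fibre~$X_{t_n}$ with $x_n'\notin Nx_n$. In the construction above, take~$W$ so small that also $W^6\subseteq N$. Then the compact subsets $DCx_n$ and $DCx_n'$ of the Hausdorff space~$X_{t_n}$ are disjoint. By compactness of~$DC$, there are neighbourhoods $O_n,O_n'\subseteq n$ of $x_n,x_n'$ in~$X_{t_n}$ with $DCO_n\cap DCO_n'=\emptyset$. For $n\subseteq V$, choose $w_n$ and~$w_n'$ supported in $O_n$ and~$O_n'$ that form Dirac nets. Put $v_n=\phi*w_n$, $v_n'=\phi*w_n'$ and $d_n=v_n-v_n'$.

The functions $\zeta*v_n$ and $\zeta*v_n'$ have product zero. By~\eqref{eq:super}, so do $v_n$ and~$v_n'$, and $|\zeta*d_n|\ge|d_n|\ge v_n$. Lemma~\ref{lem:compact} gives $\|d_n\|_{t_n}\le\frac12\|d_n\|_{t_n}+\sum_i|(u_i|d_n)_{t_n}|$. Thus
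\[
\|v_n\|_{t_n}\le\|d_n\|_{t_n}\le2\sum_i|(u_i|d_n)_{t_n}|.
\]
The right side tends to~$0$, because the limit in~\eqref{eq:limit} is the same for both Dirac nets. This contradicts~\eqref{eq:liminf}.

\emph{Condition \ref{P1} holds.} Let $o\in H^0$ and choose $\phi,\zeta,B,C$ as in~\eqref{eq:super}. Since $\pi(\zeta)$ is compact, there is $f\in\Cc(X/G)$ with $\|\pi(\zeta)(1-M_f)\|<1$. The set $L=C^{-1}\cdot\supp f\subseteq X/G$ is compact. Suppose that $x\in r^{-1}(B)\setminus q^{-1}(L)$, and let $t=s(x)$. Choose a nonnegative $w\in\Sf^1(X_t)$ supported in this open set, with $w(x)>0$. Then $v=\phi*w$ is nonzero because $\sigma(\phi)(r(x))>0$, and $fv=0$. So
\[
0<\|v\|_t\le\|\zeta*v\|_t=\|(\pi(\zeta)(1-M_f))^{(t)}v\|_t<\|v\|_t,
\]
which is absurd. Hence $r_*^{-1}(B)\subseteq L$. Every point of~$H^0$ thus has a neighbourhood with relatively compact preimage, so~$r_*$ is proper.
\end{proof}

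Proper $\Cst$-correspondences are closed under composition. By Theorems \ref{thm:main} and~\ref{thm:proper}, the proper measured correspondences therefore form subbicategories of $\Me$ and~$\MeH$. We end with some special cases of the criterion.

\begin{example}
For an \'etale correspondence, $S=X$ and~$s$ is locally injective. So \ref{P2} holds by Lemma~\ref{lem:local}, and we recover the criterion in \cite[Section~7]{AKM}. If instead~$H$ is a space and $S=X$, then~$s$ is open and \ref{P2} says that it is a local homeomorphism. When~$G$ is a space too, this is the criterion of~\cite{MT}. For $H=\pt$ and $X=G$, it says that $\Cst(G)$ is unital if and only if~$G$ is \'etale and~$G^0$ is compact.
\end{example}

\begin{example}
The correspondence of a continuous group homomorphism $H\to G$ is proper if and only if the homomorphism is open. For a closed subgroup~$H'$ of a group~$H$, the quasi-regular representation comes from a correspondence $H/H'\colon H\leftarrow\pt$, which is proper if and only if $H/H'$ is compact. When the kernel of the homomorphism or the subgroup~$H'$ is not discrete, the map~\eqref{eq:intro} is not locally injective, so the sufficient conditions of~\cite{H4} do not apply.
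\end{example}

\begin{thebibliography}{99}
\bibitem{AKM} C. Antunes, J. Ko and R. Meyer, \emph{The bicategory of groupoid correspondences}, New York J. Math. \textbf{28} (2022), 1329--1364.
\bibitem{BKM} K. Bardadyn, B. Kwa\'sniewski and A. McKee, \emph{Banach algebras associated to twisted \'etale groupoids: inverse semigroup disintegration and representations on $L^p$-spaces}, J. Funct. Anal. (2025).
\bibitem{Bourbaki} N. Bourbaki, \emph{General topology. Chapters 1--4}, Springer, Berlin, 1998.
\bibitem{BHM1} A. Buss, R. D. Holkar and R. Meyer, \emph{A universal property for groupoid $\Cst$-algebras. I}, Proc. Lond. Math. Soc. \textbf{117} (2018); arXiv:1612.04963.
\bibitem{BHM2} A. Buss, R. D. Holkar and R. Meyer, \emph{A universal property for groupoid $\Cst$-algebras. II. Fell bundles}, arXiv:2604.04397.
\bibitem{Connes} A. Connes, \emph{A survey of foliations and operator algebras}, Proc. Sympos. Pure Math. \textbf{38}, Part~1, Amer. Math. Soc., 1982, 521--628.
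\bibitem{EKQR} S. Echterhoff, S. Kaliszewski, J. Quigg and I. Raeburn, \emph{A categorical approach to imprimitivity theorems for $\Cst$-dynamical systems}, Mem. Amer. Math. Soc. \textbf{180} (2006), no.~850.
\bibitem{H1} R. D. Holkar, \emph{Topological construction of $\Cst$-correspondences for groupoid $\Cst$-algebras}, arXiv:1510.07534.
\bibitem{H2} R. D. Holkar, \emph{Composition of topological correspondences}, arXiv:1510.08581.
\bibitem{H4} R. D. Holkar, \emph{Locally free actions of groupoids and proper topological correspondences}, arXiv:1709.08938.
\bibitem{H3} R. D. Holkar, \emph{The bicategory of topological correspondences}, arXiv:2002.05881.
\bibitem{MT} P. S. Muhly and M. Tomforde, \emph{Topological quivers}, Internat. J. Math. \textbf{16} (2005), 693--755.
\bibitem{MW} P. S. Muhly and D. P. Williams, \emph{Renault's equivalence theorem for groupoid crossed products}, NYJM Monographs \textbf{3}, 2008; arXiv:0707.3566.
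\bibitem{Renault} J. Renault, \emph{Repr\'esentation des produits crois\'es d'alg\`ebres de groupo\"{\i}des}, J. Operator Theory \textbf{18} (1987), 67--97.
\bibitem{Tu} J.-L. Tu, \emph{Non-Hausdorff groupoids, proper actions and $K$-theory}, Doc. Math. \textbf{9} (2004), 565--597.
\end{thebibliography}
\end{document}
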